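\documentclass[a4paper, reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\torgp}{E(\QQ)_\mathrm{tors}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
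\newcommand{\rootsha}{(\# \Sh(E/K))^{1/2}}

\title{A short proof of the torsion conjecture of Gross and Zagier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05}
\keywords{elliptic curves, Gross--Zagier conjecture, Tamagawa numbers, Manin constant, eta quotients}

\begin{document}

\begin{abstract}
Gross and Zagier predicted that if an elliptic curve $E/\QQ$ has analytic rank one over an imaginary quadratic field $K$ in which its bad primes split, then $\#\torgp$ divides $u_K \cdot C \cdot M \cdot \rootsha$. Here $C$ is the Tamagawa product, $M$ is the Manin constant and $2u_K = \#\OO_K^\times$. Byeon, Kim and Yhee treated the possible torsion groups one at a time. We give a short proof, valid for every modular parametrisation, which uses neither the classification of torsion groups nor Tate's algorithm.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

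The purpose of this paper is to simplify the proof of a divisibility that Gross and Zagier derived from the Birch and Swinnerton-Dyer conjecture. Let $E$ be an elliptic curve over $\QQ$. We fix the following notation.
\begin{itemize}
\item $N$ is the conductor, $\Delta$ the minimal discriminant and $\omega$ a N\'eron differential of $E$.
\item $f = \sum \lambda_m q^m$, with $q = e^{2\pi i z}$, is the newform of $E$, and $\pi : X_0(N) \to E$ is any modular parametrisation over $\QQ$, translated so that $\pi(\infty) = O$. Its \emph{Manin constant} $M$ is defined by $\pi^*\omega = M f\, dq/q$.
\item $E_0(\QQ_p)$ is the group of points with non-singular reduction and $E_1(\QQ_p)$ is the kernel of reduction. We put $C_p = [E(\QQ_p) : E_0(\QQ_p)]$ and $C = \prod_{p \mid N} C_p$.
\item $K$ is an imaginary quadratic field in which all prime factors of $N$ split, and $2u_K = \#\OO_K^\times$.
\end{itemize}

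The Gross--Zagier formula expresses $L'(E/K,1)$ through the height of a Heegner point $P_K \in E(K)$. When $P_K$ has infinite order, it turns the Birch and Swinnerton-Dyer conjecture into the equality
\[
[E(K) : \ZZ P_K] = u_K \cdot C \cdot M \cdot \rootsha .
\]
The left side is a multiple of $\#\torgp$, and Conjecture V.2.3 of \cite{GZ} asserts the same of the right side.

Lorenzini \cite{Lo} showed that, for most of the groups on Mazur's list, $\#\torgp$ already divides $C$ with few exceptions. The six remaining groups are the subject of the main theorem of Byeon, Kim and Yhee \cite{BKY}. For each group they run Tate's algorithm on Kubert's family. Where this is not enough, they apply Kramer's formula, with a further division according to the discriminant of $K$, or Cassels' formula. The families still left are treated by Diophantine results, by theorems on optimal curves \cite{BY, SW04, Va}, and in two cases (\cite{BKY}, \S 5.3 and \S 6.3) by choosing $\pi$ to factor through a suitable isogeny. Melistas \cite{Me} studied a related divisibility over $\QQ$, also group by group. We prove the whole conjecture at once.

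\begin{maintheorem}
Let $E$, $\pi$ and $K$ be as above, and suppose that $\ord_{s=1} L(E/K,s) = 1$. Then $\#\torgp$ divides $u_K \cdot C \cdot M \cdot \rootsha$.
\end{maintheorem}

The analytic hypothesis is used only through the theorem of Gross--Zagier and Kolyvagin \cite{GZ, Kol} that $E(K)$ has rank one and $\Sh(E/K)$ is finite. The order of $\Sh(E/K)$ is then a square \cite{Ca}.

Here is the plan. Map the torsion group to the product of the component groups. If this map is injective, then $\#\torgp$ divides $C$. If not, some point $P$ of prime order $\ell$ is non-singular modulo every prime, and this confines $E$ to a few one-parameter families. Such a point makes the local conditions for descent by $E \to E/\langle P \rangle$ very weak at the bad primes. If two independent even Dirichlet characters satisfy these conditions, they give four Selmer classes over $K$, because the bad primes split. Rational points account for at most three, so $\ell$ divides $\#\Sh(E/K)$ (unless $\ell \mid u_K$). If there are no two such characters, a congruence between $\pi$ and an eta quotient or a theta series shows that $\ell \mid M$. These tools are set up in \S\ref{sec:prelim}. Part 1 applies them to $\ell = 2$, and Part 2 to odd $\ell$. The only numerical input is the tabulated invariants of fourteen curves of conductor at most $55$.

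Several of the ideas have earlier sources. The reduction of torsion points into component groups is the theme of \cite{Lo} and is used in \cite{BKY}. Our description of the Selmer group is of a familiar kind; compare \cite{Ma, Fi}. Comparing torsion points with Eisenstein series and eta quotients goes back to Mazur \cite{Ma}, and was developed for composite level by Dummigan \cite{Du}, Vatsal \cite{Va} and Agashe \cite{Ag}. The families in which we prove $\ell \mid M$ are essentially those found numerically by Stein and Watkins \cite{SW02}. Case (I) of Proposition \ref{prop:eta} corresponds to the theorem of Byeon and Yhee \cite{BY}, and case (II) to results of Mestre--Oesterl\'e \cite{MO} and Stein--Watkins \cite{SW04}; we reprove what we need. Recently the unbounded denominators theorem has been applied to the conjectures of Manin and Stevens \cite{CLN} and to the generalised Ogg conjecture \cite{NNWZZ}. Lemma \ref{lem:cusp} is an elementary relative of \cite[Theorem 1.5]{NNWZZ}, but we use neither paper.

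\section{Preliminaries}
\label{sec:prelim}

Unless stated otherwise, $x$ and $y$ are the coordinates of a global minimal equation of $E$, and $t = -x/y$. Thus $x \in t^{-2}(1 + t\ZZ[[t]])$ and $y \in -t^{-3}(1 + t\ZZ[[t]])$. We recall three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item A rational torsion point of order greater than $2$ has integer coordinates, and a rational point of order $2$ has $4x \in \ZZ$ (\cite{AEC}, VII.3.4).
\item If the reduction at $p$ is multiplicative and $\ord_p \Delta$ is even, then $C_p$ is even (\cite{AEC}, Appendix C, \S 15).
\item We have $t \circ \pi = Mq + \cdots \in \ZZ[[q]]$. In particular $M \in \ZZ$ (\cite{Ed}, Proposition 2 and its proof).
\end{enumerate}

\subsection{Tamagawa numbers}

Fix a prime $\ell$. Let $T$ and $\Phi_p$ be the $\ell$-primary parts of $\torgp$ and of $E(\QQ_p)/E_0(\QQ_p)$. Consider the natural map
\[
\rho : T \longrightarrow \bigoplus_{p \mid N} \Phi_p, \qquad T_0 = \Ker \rho .
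\]
Since $\#T \cdot \#\Coker\rho = \#T_0 \cdot \prod \#\Phi_p$, the $\ell$-part of the Main Theorem is the assertion
\begin{equation}\label{eq:goal}
\#T_0 \quad \text{divides} \quad \#\Coker\rho \cdot u_K \cdot M \cdot \rootsha .
\end{equation}
It is trivial if $T_0 = 0$, and also if $\#T_0 = \ell$ and $\rho$ is not surjective. From now on we assume $T_0 \neq 0$, and we fix a point $P \in T_0$ of order $\ell$.

\subsection{\texorpdfstring{$\rootsha$}{The Tate--Shafarevich group}}
\label{subsec:sha}

Let $\phi : E \to E' = E/\langle P \rangle$ be the quotient map and $\phi'$ its dual. Choose $g \in \QQ(E)$ with divisor $\ell(P) - \ell(O)$ whose leading coefficient at $O$ is an $\ell$-th power. For a field $L \supset \QQ$, the connecting homomorphism
\[
\delta : E(L) \longrightarrow H^1(L, E'[\phi']) \simeq L^\times / L^{\times \ell}
\]
has kernel $\phi'(E'(L))$, and sends $Q$ to the leading coefficient of $g$ at $Q$ with respect to any uniformiser. Thus $\delta(Q) = g(Q)$ for $Q \neq O, P$. Put $W_p = \delta(E(\QQ_p))$, and $W_v = \delta(E(K_v))$ for a finite place $v$ of $K$. If $v \mid p \mid N$, then $K_v = \QQ_p$ and $W_v = W_p$.

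By Tate's local duality (\cite{Mi}, Chapter I, \S\S 2--3), the image of $E'(K_v)$ in $H^1(K_v, E[\phi]) = \Hom(K_v^\times, \ZZ/\ell\ZZ)$ is the annihilator of $W_v$. So class field theory identifies $\Sel^\phi(E/K)$ with the group of id\`ele class characters of $K$, with values in $\ZZ/\ell\ZZ$, that vanish on every $W_v$. In the exact sequence
\[
0 \to E'(K)/\phi(E(K)) \to \Sel^\phi(E/K) \to \Sh(E/K)[\phi] \to 0,
\]
the group $E'(K)$ has rank one, so it is generated by three elements. Therefore
\begin{equation}\label{eq:four}
\dim_{\FF_\ell} \Sel^\phi(E/K) \ge 4 \quad \Longrightarrow \quad \ell \mid \rootsha .
\end{equation}

\begin{lemma}\label{lem:local}
Let $p \mid N$. If $p \neq \ell$, then the reduction at $p$ is multiplicative and $\delta(E_0(\QQ_p)) = 1$. If $\rho$ is surjective, then $W_p = \delta(T) \cdot \delta(E_0(\QQ_p))$, whether or not $p = \ell$.
\end{lemma}

\begin{proof}
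Let $p \neq \ell$. Then $P$ reduces to a point of order $\ell$ in the identity component of the special fibre of the N\'eron model, so this component is a torus. On it $\phi' \circ \phi = [\ell]$ has degree $\ell$, and $\phi$ kills a point of order $\ell$. Hence $\phi'$ induces an isomorphism of tori. As $E_1(\QQ_p)$ is $\ell$-divisible, it follows that $E_0(\QQ_p) \subset \phi'(E'(\QQ_p))$. For the last assertion, note that the index of $T + E_0(\QQ_p)$ in $E(\QQ_p)$ is prime to $\ell$.
\end{proof}

We call the pair $(E,P)$ \emph{standard} if $P = (0,0)$ on a minimal equation of one of the forms
\begin{align}
y^2 + a_1xy &= x^3 + a_2x^2 + Bx, \quad B = \pm 1 && (\ell = 2,\ g = x), \label{eq:std2} \\
y^2 + axy + y &= x^3 && (\ell = 3,\ g = y). \label{eq:std3}
\end{align}
For a standard pair, \emph{all the groups $W_v$ and $W_p$ consist of classes of units}. To see this, write the equations as $y^2 = x(B + a_2x + x^2 - a_1y)$ and $x^3 = y(1 + ax + y)$. They give $\delta(P) = B$ and $\delta(P) = 1$ respectively. At any other point where $g$ has positive valuation, so do $x$ and $y$, and the bracket is a unit. Where $g$ has negative valuation, $3v(x) = 2v(y)$. So $\ell \mid v(g)$ in all cases. In particular,
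\begin{equation}\label{eq:global}
\delta(E(\QQ)) \subset \{\pm 1\} .
\end{equation}

Call a Dirichlet character $\chi$ with $\chi^\ell = 1$ \emph{admissible} if it is even and unramified outside $N$, and if for every $p \mid N$ its $p$-component, viewed as a character of $\ZZ_p^\times$, is trivial on $W_p$. For instance, an even character of order $\ell$ ramified only at one prime $p \mid N$ is admissible as soon as $W_p \subset \{\pm 1\}$.

\begin{proposition}\label{prop:sha}
Let $(E,P)$ be standard. If there are two independent admissible characters, then $\ell$ divides $u_K \cdot \rootsha$.
\end{proposition}

\begin{proof}
Suppose $\ell \nmid u_K$. Let $U = \prod_v \OO_v^\times$, and let $W \subset U$ be the open subgroup of elements whose class at each $v \mid N$ lies in $W_v$. Since the prime factors of $N$ split, $U$ maps onto the product of two copies of $\prod_{p \mid N} \ZZ_p^\times$. Applying both characters to both copies gives a surjection $U \to \mu_\ell^4$. It kills $W$ and $-1$, and hence $\OO_K^\times$, because $\ell \nmid u_K$. Thus $U/\OO_K^\times W$ has $\ell$-rank at least $4$. So does the finite abelian group $\mathbf{A}_K^\times / K^\times \CC^\times W$, which contains it. The homomorphisms from this last group to $\ZZ/\ell\ZZ$ vanish on every $W_v$, and \eqref{eq:four} applies.
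\end{proof}

\subsection{Manin constants}

Put $\partial = q\, d/dq$. For a non-zero rational function $G$ on some $X_0(N_1)$ over $\QQ$, let $c(G)$ be the leading coefficient of the expansion of $G(-1/z)$. The map $c$ is multiplicative. It takes values in $\QQ^\times$, because the Fricke involution is defined over $\QQ$.

\begin{lemma}\label{lem:cusp}
Let $n \in \{2,3,4\}$ be a power of $\ell$, and suppose $\ell \nmid N$. Let $G = q^\nu G_0$ be a rational function on $X_0(N)$ with
\[
G_0 \in 1 + q\ZZ_{(\ell)}[[q]], \qquad \partial G_0 / G_0 \equiv 0 \pmod n, \qquad n \mid 6\nu .
\]
Suppose that the order of $G$ at each point of the upper half plane is divisible by $n$. Then $c(G) \in \QQ^{\times \ell}$ if $n > 2$, and $c(G) \in \QQ^{\times 2} \cdot (1 + 4\ZZ_{(2)})$ if $n = 2$.
\end{lemma}

\begin{proof}
Let $J = (E_6/E_4)^6 \eta^{-24}$, where $E_4$ and $E_6$ are the normalised Eisenstein series. This is a modular function of level one, its orders in the upper half plane are divisible by $6$, and $qJ$ is a sixth power in $1 + q\ZZ[[q]]$. Replacing $G$ by $GJ^\nu$, we may assume $\nu = 0$.

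We regard $G$ as a function on $X = X_0(11N)$, which has no elliptic points. Over $\ZZ_{(\ell)}$, this curve is smooth and proper with geometrically connected fibres, its cusps form an \'etale subscheme, and $q$ is a formal parameter along $\infty$ (see \cite{DR}). The expansion of $G$ shows that $\divi G$ is horizontal and that the reduction $\overline{G}$ lies in $\FF_\ell[[q^n]]$. A function on $X_{\FF_\ell}$ with zero differential is an $\ell$-th power. Using this once or twice, we see that $\overline{G}$ is an $n$-th power in $\FF_\ell(X)$. Now $\divi G$ is divisible by $n$ away from the cusps, its reduction is divisible by $n$, and the cusps stay distinct modulo $\ell$. Hence $\divi G = nD$ for a horizontal divisor $D$, whose reduction is principal.

Suppose $n > 2$. The class of $D$ is a torsion point in the kernel of reduction of the Jacobian, that is, in $\mathcal{F}(\ell\ZZ_\ell)$ for its formal group $\mathcal{F}$. The logarithm shows that $\mathcal{F}(3\ZZ_3)$ and $\mathcal{F}(4\ZZ_2)$ are torsion-free, and $\mathcal{F}(2\ZZ_2)/\mathcal{F}(4\ZZ_2)$ is killed by $2$. So $(n/\ell)D$ is principal, and $G$ is a constant times an $\ell$-th power in $\QQ(X)$. The constant is itself an $\ell$-th power, since $G(\infty) = 1$.

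Suppose $n = 2$. Let $\xi$ be a closed point of $X_{\FF_2}$. Dividing $G$ by the square of a local equation of $D$ gives a unit at $\xi$, whose reduction is the square of a unit. Therefore
\[
G = H^2(1 + 2u), \qquad u \in \OO_{X,\xi},
\]
where $H$ is a unit at the generic point of $X_{\FF_2}$. At that point $G$ determines $H$ modulo $2$, hence $H^2$ modulo $4$, hence $u$ modulo $2$. So $\overline{u} \in \FF_2(X)$ is independent of $\xi$. It is thus regular everywhere, and so constant. Taking $\xi$ on the cusp $\infty$, we find that $1 + 2u(\infty)$ is a rational square, whence $\overline{u} = 0$. Taking $\xi$ on the cusp $0$, we get $c(G) = c(H)^2(1 + 2u(0))$ with $u(0) \in 2\ZZ_{(2)}$.
\end{proof}

\begin{proposition}\label{prop:eta}
Let $(E,P)$ be standard, with $\ell \nmid N$. Then $\ell \mid M$ in each of the following cases, where $p$ and $r$ denote primes.
\begin{enumerate}[label=\textup{(\Roman*)}]
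\item $\ell = 3$, and exactly one prime factor $r$ of $N$ is congruent to $1$ modulo $3$.
\item $\ell = 2$ and $N = r \equiv 1 \pmod 8$.
\item $\ell = 2$ and $N = pr$ with $p \equiv r \equiv 3 \pmod 4$.
\item $\ell = 2$ and $N = pr$ with $p \equiv 3 \pmod 4$ and $r \equiv 1 \pmod 8$, and the equation \eqref{eq:std2} is $y^2 + axy = x(x+1)^2$, where $a > 1$ is a power of $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $\ell \nmid M$. By Lemma \ref{lem:local}, $N = rN'$ is square-free. We apply Lemma \ref{lem:cusp} to
\[
G = \pm M^n \cdot (\gamma \circ \pi) \cdot h, \qquad h = \prod_{d \mid N'} \left( \frac{\eta(dz)}{\eta(rdz)} \right)^{e} = q^{\mu} h_0, \qquad \mu = \frac{e(1-r)\sigma_1(N')}{24},
\]
with the following data. The signs will be chosen below.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $n$ & $\gamma$ & $d\gamma/\gamma \bmod n$ & $e$ & $|\mu|$ \\ \hline\hline
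(I) & $3$ & $y$ & $-a\omega$ & $\pm 8$ & $(r-1)\sigma_1(N')/3$ \\ \hline
(II) & $4$ & $x^2$ & $2\omega$ & $6$ & $(r-1)/4$ \\ \hline
(III) & $2$ & $x$ & $\omega$ & $3$ & $(r-1)(p+1)/8$ \\ \hline
(IV) & $4$ & $y^2/x$ & $-a\omega$ & $\pm 3$ & $(r-1)(p+1)/8$ \\ \hline
\end{tabular}
\end{center}
In each case $\mu \in \ZZ$ and $n \mid 6\mu$, and $k = e\sigma_0(N')/2$ is an integer prime to $\ell$. Recall that $\prod_{d \mid N} \eta(dz)^{e_d}$ is a rational function on $X_0(N)$ if $\sum e_d = 0$, both $\sum d e_d$ and $\sum (N/d)e_d$ are divisible by $24$, and $\prod d^{e_d}$ is a square (\cite{Li}, Proposition 3.2.1). For $h$ the last three quantities are $24\mu$, $-24\mu$ and $r^{-2k}$, so $G$ is a function on $X_0(N)$. Its orders in the upper half plane are divisible by $n$, because $\divi\gamma = n(P) - n(O)$ in the first three cases, and $\divi\gamma = 4(R) - 4(O)$ in case (IV), where $R = (-1,0)$ and $2R = P$.

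\emph{The logarithmic derivative of $\gamma$.} The fourth column is computed in $\ZZ((t))\,dt$. For \eqref{eq:std3} we have $dy/y = (3x^2/y - a)\omega$. For \eqref{eq:std2} we have $dx/x = (2y/x + a_1)\omega$. Good reduction at $\ell$ means that $a$, respectively $a_1$, is prime to $\ell$. In case (IV) we also use
\[
2\,\frac{dy}{y} = 2\,\frac{3x^2 + 4x + 1 - ay}{y}\,\omega \equiv 2\left( \frac{(x+1)^2}{y} - a \right)\omega = \frac{2y}{x}\,\omega \pmod 4 .
\]
By (F3), we can choose the first sign so that $G = q^{\mu - n}G_0$ with $G_0 \in 1 + q\ZZ_{(\ell)}[[q]]$. As $M \equiv \pm 1 \pmod n$, we can choose the sign of $e$ so that $\partial(\gamma \circ \pi)/(\gamma \circ \pi) \equiv ef \pmod n$.

\emph{The logarithmic derivative of $h$.} We have $\partial h_0/h_0 = -eF$, where the coefficients of $F \in q\ZZ[[q]]$ are those of the Dirichlet series
\[
\zeta(s)\zeta(s-1)(1 - r^{1-s}) \prod_{p' \mid N'} (1 + p'^{\,1-s}) .
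\]
Put $m = 2$ in case (II), and $m = n$ otherwise. For every prime $p'$, the number of non-singular points of $E$ over $\FF_{p'}$ is divisible by $m$. In the first three cases this is because $P$ reduces to a point of order $m$. In case (IV), $R$ reduces to a non-singular point of order $4$ for $p' \neq p$, while modulo $p$ the node of $y^2 = x(x+1)^2$ is non-split and the number is $p+1$. Hence $\lambda_{p'} \equiv p' + 1$ for $p' \nmid N$ and $\lambda_{p'} \equiv p'$ for $p' \mid N$, modulo $m$. Also $r \equiv 1$, and $p' \equiv -1$ for $p' \mid N'$. So the Dirichlet series of $f$ and of $F$ are both congruent modulo $m$ to $\zeta(s)\zeta(s-1)\prod_{p' \mid N}(1 - p'^{\,-s})$. Thus $ef \equiv eF \pmod n$, that is, $\partial G_0/G_0 \equiv 0 \pmod n$.

\emph{The cusp $0$.} The formula $\eta(-1/z) = \sqrt{z/i}\;\eta(z)$ gives $c(h) = r^k$. Modulo $\ell$-th powers, $\gamma$ is $1$ or $g$, and $c(g \circ \pi)$ is $\delta(\pi(0))$, which is $\pm 1$ by \eqref{eq:global}. So $c(G) \in \pm r^k\, \QQ^{\times \ell}$. For $n > 2$ this contradicts Lemma \ref{lem:cusp}. In case (III), $G$ is real on the imaginary axis and its zeros and poles there have even order, so it does not change sign. Hence $c(G) \in r\,\QQ^{\times 2}$. This also contradicts the lemma, as $r \equiv 3 \pmod 4$.
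\end{proof}

We need one result of the same kind with bad reduction at $\ell$. For a prime $p$, let $\chi_p$ be the Dirichlet character of $\QQ(\sqrt{p})$.

\begin{proposition}\label{prop:theta}
Suppose that $E$ has a minimal equation $y^2 = x^3 + Ax^2 + Bx$, where $B = \pm 1$ and $|A^2 - 4B|$ is a power of a prime $p$. Then $M$ is even.
\end{proposition}

\begin{proof}
Suppose that $M$ is odd. We identify functions on $E$ with the $q$-expansions of their pull-backs by $\pi$; by (F3), $x$ and $y$ are units of $\ZZ_{(2)}((q))$. The reduction at $2$ is additive, so $\lambda_m = 0$ for even $m$, and $\pi(z + \frac12) = -\pi(z)$. Thus $t$ involves only odd powers of $q$, and modulo $2$ we have $t \equiv \partial t = Mf \cdot (x^3 - Bx)/y^2$. This says that $f \equiv y/(x+1)^2$. Put
\[
\psi = \frac{x+1}{y + (A+1)x + 1} \in q\ZZ_{(2)}[[q]] .
\]
Modulo $2$ the square of the denominator is $(x+1)^3$. Hence $x + 1 \equiv \psi^{-2}$ and $y \equiv \psi^{-3} + (A+1)\psi^{-2} + A$. Since $A$ is even exactly when $p = 2$, we obtain
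\[
f \equiv \psi + \psi^4 \quad (p \neq 2), \qquad f \equiv \psi + \psi^2 \quad (p = 2).
\]
On the other hand, $\lambda_{p'}$ is even for primes $p' \nmid 2p$, as $E$ has a point of order $2$, and $\lambda_p = \pm 1$ if $p$ is odd. So the Euler product gives
\[
f \equiv \sum_{m \ge 1 \text{ odd}} (q^{m^2} + q^{pm^2}) \quad (p \neq 2), \qquad f \equiv \sum_{m \ge 1 \text{ odd}} q^{m^2} \quad (p = 2).
\]
With $\beta = \sum_{m \ge 1}(q^{m^2} + q^{pm^2})$, these two series are $\beta + \beta^4$ and $\beta + \beta^2$ modulo $2$. The maps $w \mapsto w + w^4$ and $w \mapsto w + w^2$ are injective on $q\FF_2[[q]]$, so $\psi \equiv \beta \pmod 2$. In terms of $\vartheta(z) = \sum_{m \in \ZZ} q^{m^2}$, this reads
\[
\Theta := \vartheta(z)\vartheta(pz)^3 \equiv 1 + 2\beta \equiv (1 + 2\psi)\,\vartheta(z)^4 \pmod 4 .
\]

The forms $\Theta$ and $\vartheta^4$ have weight $2$ on $\Gamma_0(4p)$, with characters $\chi_p$ and $1$. Write $\psi = F_1/F_2$, where $F_1$ and $F_2$ are modular forms of equal weight on $\Gamma_0(N)$ with coefficients in $\ZZ_{(2)}$, and $F_2 \not\equiv 0 \pmod 2$. Then
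\[
H = \tfrac14 \left( F_2\Theta - (F_2 + 2F_1)\vartheta^4 \right)
\]
is a modular form on $\Gamma_1(4pN)$ with coefficients in $\ZZ_{(2)}$. The diamond operators preserve the module of such forms (\cite{DI}, \S 12.3). But if $\chi_p(d) = -1$, then $H - \langle d \rangle H = \frac12 F_2\Theta$ is not $2$-integral.
\end{proof}

\subsection{Exceptional curves}
\label{subsec:table}

We call the following fourteen curves \emph{exceptional}. The labels are Cremona's and the data can be found in \cite{Cr, LMFDB}. The last column gives $|M|$ for the parametrisation of least degree; the constant of any other parametrisation is a multiple of it.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Curves & $\#\torgp$ & $C$ & $|M|$ \\ \hline\hline
17a3, 39a4, 55a4 & 2 & 1 & 2 \\ \hline
27a3, 27a4, 54a3 & 3 & 1 & 3 \\ \hline
15a8, 17a4 & 4 & 1 & 4 \\ \hline
17a2, 21a4, 32a2 & 4 & 2 & 2 \\ \hline
11a3 & 5 & 1 & 5 \\ \hline
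15a3 & 8 & 4 & 2 \\ \hline
15a7 & 4 & 1 & 2 \\ \hline
\end{tabular}
\end{center}
For all of them but 15a7, $\#\torgp$ divides $C \cdot M$. The curve 15a7 is covered in \S\ref{sec:nonintegral}.

\part{\texorpdfstring{$T_0$}{T0} has a point of order 2}

\section{Preliminaries for Part 1}

In this part $\ell = 2$. We first find an equation for $E$, and then determine $T$.

\begin{lemma}\label{lem:forms}
If $P$ has integer coordinates, then $(E,P)$ is standard, and $\Delta = b^2 - 64B$ with $b = a_1^2 + 4a_2$. Otherwise $E$ has a minimal equation
\begin{equation}\label{eq:nonint}
y^2 + xy = x^3 + k(4x+1)^2, \qquad x(P) = -\tfrac14, \qquad \Delta = k(16k-1),
\end{equation}
with $k \in \ZZ$, and we can take $g = 4x+1$.
\end{lemma}

\begin{proof}
If $P$ is integral, move it to $(0,0)$. Then $a_6 = 0$, and $a_3 = 0$ because $P = -P$. As $P$ is non-singular modulo every prime, $a_4 = \pm 1$.

Otherwise $X_0 = 4x(P)$ is an odd integer, by (F1). With the usual quantities $b_i$, it is a root of the cubic in the model $Y^2 = X^3 + b_2X^2 + 8b_4X + 16b_6$, whose discriminant is $2^{12}\Delta$. So $X_0 \equiv -b_2 \pmod 8$, and $b_2 = a_1^2 + 4a_2 \equiv 1 \pmod 4$. Moving $P$ to the origin gives $Y^2 = X^3 + AX^2 + BX$, where
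\[
A = 3X_0 + b_2 \equiv -2, \qquad B = 3X_0^2 + 2b_2X_0 + 8b_4 \equiv 1 \pmod 8 .
\]
No odd prime divides $B$, since $P \in T_0$. Thus $B = 1$ and $(A-2)(A+2) = 2^8\Delta$, which forces $A = 64k - 2$. Now substitute $X = 4x+1$ and $Y = 8y + 4x$.
\end{proof}

In both cases $E$ has a model $Y^2 = X^3 + AX^2 + BX$ over $\QQ$ with $X = g$ and $B = \pm 1$. Hence
\[
\delta(P) = B, \qquad g(Q+P) = B/g(Q) .
\]
In the standard case $A = b/4$, so the pair $(b,B)$ determines $E$. The exceptional curves occur as follows. The values $k = 1$ and $k = -1$ in \eqref{eq:nonint} give 15a7 and 17a3, and in \eqref{eq:std2} we have
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$(b,B)$ & $(-7,1)$ & $(-3,1)$ & $(1,1)$ & $(5,1)$ & $(9,1)$ & $(17,1)$ & $(-15,-1)$ & $(0,-1)$ \\ \hline
$E$ & 15a8 & 55a4 & 21a4 & 39a4 & 17a4 & 15a3 & 17a2 & 32a2 \\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:T}
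Suppose that $E$ is not exceptional. Then $\Delta$ is not a square and $\#T_0 = 2$. In the case \eqref{eq:nonint} we have $\delta(T) = 1$, and this also holds for \textup{15a7}. In the standard case $\delta(T)$ is generated by a sign $\eps$, and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\#T = 2$ and $\eps = B$.
\item $\#T = 4$, and \eqref{eq:std2} can be taken to be $y^2 + axy = x(x - \eps)^2$ with $a > 1$. Here $b = a^2 - 8\eps$ and $\Delta = a^2(a^2 - 16\eps)$. If $\rho$ is surjective, then $a$ is a prime power.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k(16k-1)$ were a square, then $|16k|$ and $|16k-1|$ would be consecutive positive squares. If $b^2 - 64B$ is a non-zero square, then, as $b \equiv 0, 1 \pmod 4$, the pair $(b,B)$ is one of the last three above. So $\Delta$ is not a square, and $T$ is cyclic. If $\#T = 2$ there is nothing more to prove.

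Let $R \in T$ have order greater than $2$. Then $P \in 2T$, so $B = \delta(P) = 1$. By (F1), both $g(R)$ and $g(R+P) = 1/g(R)$ are integers, so they equal the same sign $\eps$. Hence $R + P = -R$. So $T = \langle R \rangle$ has order $4$, and $\eps$ generates $\delta(T)$.

In the case \eqref{eq:nonint}, the equality $4x(R) + 1 = \eps$ gives $\eps = 1$ and $R = (0, \pm\sqrt{k})$. So far we have not used that $k \neq 1$. If $k > 1$, then $R$ is singular modulo each prime factor of $k$, so $R \notin T_0$.

In the standard case, a substitution $y \mapsto y + jx$ with $j \in \ZZ$ moves $R$ to $(\eps, 0)$. The tangent at $R$ passes through $P$, so it is $y = 0$. This gives the equation in (b), where we may take $a > 0$. The value $a = 1$ gives 15a8 and 17a4, so $a > 1$. Now $R$ is singular modulo every prime factor of $a$. Thus $R \notin T_0$. If $\rho$ is surjective, then $\bigoplus \Phi_p$ has order $2$, so there is only one such prime.
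\end{proof}

\section{\texorpdfstring{$P$}{P} is not integral}
\label{sec:nonintegral}

\begin{theorem}\label{th:nonintegral}
If $\ell = 2$ and $P$ is not integral, then \eqref{eq:goal} holds.
\end{theorem}

\begin{proof}
We use the equation \eqref{eq:nonint}. The case $k = -1$ was settled in \S\ref{subsec:table}. If $k = 1$, then $\#T = 4$, $C = 1$ and $M$ is even. If $|k| > 1$, then $\#T_0 = 2$. So in both remaining cases we may assume that $\rho$ is surjective, and it suffices to show that $2 \mid \rootsha$. Note that $\Delta = k(16k-1)$ has at least two prime factors.

Let $v \mid 2$, and let $Q = (x,y) \in E(K_v)$. From $(2y+x)^2 = (4x+1)\left(x^2 + 4k(4x+1)\right)$ we get
\[
\delta(Q) = 1 + 4x \quad \text{if } v(x) > 0, \qquad \delta(Q) = 1 + 4k\,\frac{4x+1}{x^2} \quad \text{if } v(x) \le 0 .
\]
Both values lie in $1 + 4\OO_v$. So $K_v(\sqrt{w})/K_v$ is unramified for all $w \in W_v$. The same is true for $v \nmid 2N$, by good reduction. If $2 \mid N$, then $k$ is even and the singular point modulo $2$ is $(0,0)$, so the second formula gives $\delta(E_0(\QQ_2)) = 1$. By Lemmas \ref{lem:local} and \ref{lem:T}, it follows that $W_v = 1$ for all $v \mid N$.

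Units are norms from unramified extensions. Hence, for $\alpha \in \OO_K[1/N]^\times$, the Hilbert symbol $(\alpha, w)_v$ is trivial for all $v$ and all $w \in W_v$. In other words, the character of $K(\sqrt{\alpha})/K$ lies in $\Sel^\phi(E/K)$. At least four primes of $K$ divide $N$, so $\OO_K[1/N]^\times$ has rank at least $4$, and \eqref{eq:four} applies.
\end{proof}

\section{\texorpdfstring{$P$}{P} is integral}

\begin{theorem}\label{th:integral}
If $\ell = 2$ and $P$ is integral, then \eqref{eq:goal} holds.
\end{theorem}

We may assume that $E$ is not exceptional, so that $\#T_0 = 2$, and then that $\rho$ is surjective. By Proposition \ref{prop:sha}, we may also assume that \emph{at most one non-trivial character is admissible}. We show that $M$ is even.

By Lemma \ref{lem:local}, $W_p = \langle \eps \rangle$ for every odd $p \mid N$. In particular $\chi_r$ is admissible for every prime $r \mid N$ with $r \equiv 1 \pmod 4$.

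\subsection{\texorpdfstring{$b$}{b} is even}

Here $a_1$ is even, so $E$ has the minimal equation $y^2 = x^3 + Ax^2 + Bx$, with $\Delta = 16(A^2 - 4B)$. The reduction at $2$ is additive, so $E_0(\QQ_2) = \langle P \rangle + E_1(\QQ_2)$. At a point $(x,y) \in E_1(\QQ_2)$ we have $1/x \in 4\ZZ_2$, and $x$ equals $1 + A/x + B/x^2$ up to a square. By Lemma \ref{lem:local},
\[
W_2 \subset \langle \eps, 5 \rangle, \qquad \text{and} \qquad W_2 = \langle \eps \rangle \quad \text{if $A$ is even.}
\]

We claim that $\chi_r$ is admissible for every prime $r \mid A^2 - 4B$. We know this for $r \equiv 1 \pmod 4$. If $r = 2$, then $A$ is even, so $W_2 \subset \{\pm 1\}$, which is enough. Let $r \equiv 3 \pmod 4$. If $\eps$ were $-1$, then by Lemma \ref{lem:T} we would have $\Delta = b^2 + 64$, or $\Delta = a^2(a^2 + 16)$ with $a$ a power of $2$, and $r$ divides neither. So $\eps = 1$, whence $W_r = 1$ and $W_2 \subset \{1,5\}$. As $\chi_r$ has conductor $4r$, it is admissible.

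Since $A^2 - 4B \neq \pm 1$, it follows that $A^2 - 4B$ has exactly one prime factor. So $M$ is even by Proposition \ref{prop:theta}.

\subsection{\texorpdfstring{$b$}{b} is odd}

Now $\Delta \equiv 1 \pmod 8$, so $N$ is odd and square-free. Also $\Delta > 0$, because the four curves with $B = 1$ and $|b| < 8$ are exceptional. At most one prime factor of $N$ is congruent to $1$ modulo $4$. If $\eps = 1$, then every even quadratic character modulo $N$ is admissible, so $N$ has at most two prime factors.

Suppose $\#T = 2$. Then $\rho$ is both zero and surjective, so $C$ is odd. By (F2), every prime factor of $\Delta$ has odd exponent, so $N \equiv \Delta \equiv 1 \pmod 8$. If $N$ is prime, we are in case (II) of Proposition \ref{prop:eta}. Otherwise $\Delta = b^2 - 64B$ has a prime factor congruent to $3$ modulo $4$, so $\eps = B = 1$. Then $N$ has exactly two prime factors, and we are in case (III).

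Suppose $\#T = 4$, so that $a$ is a power of an odd prime $p$. If $\eps = 1$, then $\Delta = a^2(a-4)(a+4)$ is positive and not a square, so $a \ge 7$ and $N$ has at least three prime factors, which we have excluded. So $\eps = -1$ and $\Delta = a^2(a^2 + 16)$. All prime factors of $a^2 + 16$ are congruent to $1$ modulo $4$. Hence $a^2 + 16 = r^j$ for a single prime $r$, and $p \equiv 3 \pmod 4$. Since $\Delta$ is not a square, $j$ is odd, so $r \equiv 1 \pmod 8$. We are in case (IV).

Thus $M$ is even in every case, and Theorem \ref{th:integral} is proved. \qed

\part{\texorpdfstring{$T_0$}{T0} has odd order}

\section{\texorpdfstring{$T_0 \simeq \ZZ/3\ZZ$ or $\ZZ/5\ZZ$}{T0 = Z/3Z or Z/5Z}}

\begin{theorem}\label{th:odd}
If $\ell$ is odd, then \eqref{eq:goal} holds.
\end{theorem}

\subsection{Tamagawa numbers}

By (F1), the non-zero points of $T_0$ are integral. So reduction modulo any prime is injective on $T_0$. A Weierstrass cubic has at most five points over $\FF_2$, so $T_0 = \langle P \rangle$ and $\ell \in \{3,5\}$.

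Move $P$ to $(0,0)$. It is distinct from $-P = (0,-a_3)$ modulo every prime, so $a_3 = \pm 1$. A substitution $y \mapsto \pm y + jx$ with $j \in \ZZ$ now gives a minimal equation
\[
y^2 + axy + y = x^3 + a_2x^2, \qquad \text{on which} \quad -2P = (-a_2, 0).
\]
If $\ell = 3$, then $a_2 = 0$ and $(E,P)$ is standard.

If $\ell = 5$, then $-2P$ is distinct from $P$ modulo every prime, so $a_2 = \pm 1$. Replacing $P$ by $2P$ changes the sign of $a_2 = x(P) - x(2P)$, so we may take $a_2 = -1$. The line $y = x - 1$ through $-P$ and $-2P$ shows that $x(3P) = 1 + a$. This must equal $x(2P) = 1$. So $a = 0$, and $E$ is the exceptional curve 11a3.

\subsection{\texorpdfstring{$\rootsha$}{The Tate--Shafarevich group} and Manin constants}

It remains to treat the curves \eqref{eq:std3}, for which $\Delta = (a-3)(a^2 + 3a + 9)$. We may assume that $\rho$ is surjective. As $-1$ is a cube, \eqref{eq:global} gives $\delta(T) = 1$, and so $W_p = 1$ for every prime $p \neq 3$ dividing $N$. Hence a cubic character of conductor $r$ is admissible for every prime $r \mid N$ with $r \equiv 1 \pmod 3$.

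Every prime factor $r \neq 3$ of $a^2 + 3a + 9$ is of this kind, since $a/3$ is a primitive cube root of unity modulo $r$. The number $a^2 + 3a + 9$ is at least $7$ and is never divisible by $81$. So it has such a factor unless it equals $9$ or $27$. As $a \neq 3$, this happens only for $a = 0, -3, -6$, which give the exceptional curves 27a3, 54a3, 27a4. We may therefore fix such a prime $r$.

Suppose $3 \mid a$. The reduction at $3$ is additive, so $E_0(\QQ_3) = \langle P \rangle + E_1(\QQ_3)$. At a point $(x,y) \in E_1(\QQ_3)$ we have
\[
y = (y/x)^3 \left( 1 + ax/y + 1/y \right),
\]
and the last factor lies in $1 + 9\ZZ_3$, so it is a cube. Thus $W_3 = 1$, and a cubic character of conductor $9$ is a second admissible character. Proposition \ref{prop:sha} gives $3 \mid u_K \cdot \rootsha$.

Suppose $3 \nmid a$, so that $3 \nmid N$. If $N$ has a second prime factor congruent to $1$ modulo $3$, then Proposition \ref{prop:sha} applies again. If not, then $3 \mid M$ by case (I) of Proposition \ref{prop:eta}. This proves Theorem \ref{th:odd}. \qed

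\medskip

Theorems \ref{th:nonintegral}, \ref{th:integral} and \ref{th:odd} establish \eqref{eq:goal} for every prime $\ell$, and the Main Theorem follows.

\begin{thebibliography}{NNWZZ}

\bibitem[Ag]{Ag} A. Agashe, \emph{Rational torsion in elliptic curves and the cuspidal subgroup}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018), 81--91.

\bibitem[BKY]{BKY} D. Byeon, T. Kim and D. Yhee, \emph{On a conjecture of Gross and Zagier}, arXiv:1501.06296.

\bibitem[BY]{BY} D. Byeon and D. Yhee, \emph{Optimal curves differing by a 3-isogeny}, Acta Arith. \textbf{158} (2013), 219--227.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, IV}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem[CLN]{CLN} Z. Chi, S. Liu and P. Nie, \emph{On the Manin constant}, arXiv:2610.25672.

\bibitem[Cr]{Cr} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

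\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[DI]{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17}, 1995, 39--133.

\bibitem[Du]{Du} N. Dummigan, \emph{Rational torsion on optimal curves}, Int. J. Number Theory \textbf{1} (2005), 513--531.

\bibitem[Ed]{Ed} B. Edixhoven, \emph{On the Manin constants of modular elliptic curves}, Arithmetic algebraic geometry (Texel, 1989), Progr. Math. \textbf{89}, Birkh\"auser, 1991, 25--39.

\bibitem[Fi]{Fi} T. Fisher, \emph{Some examples of 5 and 7 descent for elliptic curves over $\QQ$}, J. Eur. Math. Soc. \textbf{3} (2001), 169--201.

\bibitem[GZ]{GZ} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

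\bibitem[Ko]{Kol} V. A. Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 435--483.

\bibitem[Li]{Li} G. Ligozat, \emph{Courbes modulaires de genre 1}, M\'em. Soc. Math. France \textbf{43} (1975).

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, \emph{The $L$-functions and modular forms database}, \url{https://www.lmfdb.org}.

\bibitem[Lo]{Lo} D. Lorenzini, \emph{Torsion and Tamagawa numbers}, Ann. Inst. Fourier \textbf{61} (2011), 1995--2037.

\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Me]{Me} M. Melistas, \emph{A divisibility related to the Birch and Swinnerton-Dyer conjecture}, arXiv:2211.08147.

\bibitem[MO]{MO} J.-F. Mestre and J. Oesterl\'e, \emph{Courbes de Weil semi-stables de discriminant une puissance $m$-i\`eme}, J. Reine Angew. Math. \textbf{400} (1989), 173--184.

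\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem[NNWZZ]{NNWZZ} F. Najman, P. Nie, J. Wei, W. Zhu and K. Zou, \emph{Rational torsion of modular Jacobians}, arXiv:2612.16634.

\bibitem[Si]{AEC} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\bibitem[SW02]{SW02} W. Stein and M. Watkins, \emph{A database of elliptic curves---first report}, Algorithmic number theory (Sydney, 2002), Lecture Notes in Comput. Sci. \textbf{2369}, Springer, 2002, 267--275.

\bibitem[SW04]{SW04} W. Stein and M. Watkins, \emph{Modular parametrizations of Neumann--Setzer elliptic curves}, Int. Math. Res. Not. (2004), no. 27, 1395--1405.

\bibitem[Va]{Va} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu \textbf{4} (2005), 281--316.

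\end{thebibliography}

\end{document}
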